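# The circular law in every Landau level: best constants, uniform asymptotics, and an optimal comparison with Weyl–Heisenberg ensembles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abreu, Gröchenig and Romero proved that the intensity of the $N$-point pure polyanalytic Ginibre ensemble of level $r$ is within $O_r(\sqrt N)$, in $L^1$, of the indicator of the disk of area $N$. We find the best constant for every $r$, and an asymptotic formula for the error that is uniform in all $r$ and $N$. They also proved that this ensemble is within $O_r(\sqrt N)$, in trace norm, of a finite Weyl–Heisenberg ensemble. We replace that bound by the optimal bound $2$, for $r$ up to $N-O(\sqrt N)$, and determine the order of the distance for all $r$ and $N$. For every fixed $r\ne1,3$, the two ensembles are identical once $N$ is large.

## 1. Introduction

Constants implicit in $\lesssim$, $\asymp$ and $O(\cdot)$ are absolute unless a subscript is shown.

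### Setting

Let $H_{j,r}$ be the normalized complex Hermite polynomials, as in [AGR]. The functions $\varphi_{j,r}(z)=H_{j,r}(z,\bar z)e^{-\pi|z|^2/2}$, $j\ge0$, form an orthonormal basis of the $r$-th Landau level in $L^2(\mathbb C)$. The $(r,N)$-pure polyanalytic ensemble is the determinantal process whose kernel $K_{r,N}$ projects onto the span of $\varphi_{0,r},\dots,\varphi_{N-1,r}$. Its intensity is $\rho_{r,N}=\sum_{j<N}|\varphi_{j,r}|^2$. With $D$ the centered disk of area $N$, put
$$E_{r,N}=\|\rho_{r,N}-1_D\|_{L^1(\mathbb C)}.$$

Next let $D_R$ be the centered disk of radius $R$, and let $N=\lceil\pi R^2\rceil$. The Toeplitz operator with symbol $1_{D_R}$ on the $r$-th level has eigenfunctions $\varphi_{j,r}$ and eigenvalues $\int_{D_R}|\varphi_{j,r}|^2$ [AGR, Proposition 4.1 and Lemma 4.2]. The renormalized finite Weyl–Heisenberg kernel $\widetilde K_{h_r,D_R}$ projects onto eigenfunctions belonging to the $N$ largest eigenvalues. Put
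$$\Delta_{r,R}=\|\widetilde K_{h_r,D_R}-K_{r,N}\|_{S^1},$$
where $S^1$ denotes the trace norm. When eigenvalues are multiple, our results hold for every choice of eigenfunctions.

### Previously known results

The main results of [AGR], Theorems 1.2 and 1.6, are
$$E_{r,N}=O_r(\sqrt N),\qquad \Delta_{r,R}=O_r(\sqrt N),$$
with unspecified dependence on $r$. The authors expected the first rate to be sharp for every $r$.

For $r=0$ one has $\Delta_{0,R}=0$ [AGR, Corollary 4.6]. Meckes and Meckes [MM, Proposition 14] proved $E_{0,N}\asymp\sqrt N$. Götze and Jalowy [GJ, Lemma 1] found the asymptotic constant for the corresponding discrepancy over disks.

For fixed $r$, Haimi and Hedenmalm [HH] found the edge profile of the intensity. Its subsequent limit as $r\to\infty$ is studied in [KMS]. Fenzl and Lambert [FL] obtained precise asymptotics for disk counting statistics in each fixed level. Such results can be used to identify $\lim_N E_{r,N}/\sqrt N$ for fixed $r$, and I do not claim that limit as new.

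For general windows, the sharp order of the $L^1$ error of Weyl–Heisenberg ensembles is due to [APR]. Finer eigenvalue asymptotics and estimates appear in [O, MR] and, for the Gaussian window, in [CG]. These concern the sorted eigenvalues, and do not identify which $\varphi_{j,r}$ belong to the largest ones. I know of no earlier determination of the best constant for $r\ge1$, no asymptotic formula uniform in $r$, and no bound on $\Delta_{r,R}$ independent of $N$ for $r\geq1$.

### New results

With $m=\lfloor r/2\rfloor$, define
$$\gamma_r=(r+2m+1)\binom{2m}{m}4^{-m},\qquad C_r=\sqrt{2/\pi}\;\gamma_r .$$
Thus $\gamma_r=1,2,\frac52,3,\frac{27}8,\dots$, and $C_r\sim\frac4\pi\sqrt r$.

**Theorem A.** For all $r\ge0$ and $N\ge1$:

1. The sequence $r\mapsto E_{r,N}$ is strictly increasing and concave, and $E_{0,N}=2N^{N+1}e^{-N}/N!$.
2. We have
$$\Big(1-\frac{r+1}{2N}\Big)C_r\sqrt N\ \le\ E_{r,N}\ <\ C_r\sqrt N .$$
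In particular, $C_r$ is the best constant in [AGR, Theorem 1.2].
3. If $w\in\mathbb C$ and $\pi|w|^2=r+\frac12$, then
$$E_{r,N}=\|1_{D+w}-1_D\|_{L^1}+O\Big(1+\frac{\sqrt N}{(r+1)^{3/2}}\Big).$$

For $r\ge N^{1/3}$, part 3 determines $E_{r,N}$ up to a bounded error. Parts 1 and 2, with the trivial bound $E_{r,N}\le2N$, give
$$E_{r,N}\asymp\min\{N,\sqrt{(r+1)N}\}.\tag{1}$$
Hence, for $r=r(N)$, the circular law $\rho_{r,N}(\sqrt{N/\pi}\,\cdot)\to1_{D_1}$ holds in $L^1$ **if and only if** $r=o(N)$.

**Theorem B.** Let $t=\pi R^2$ and $N=\lceil t\rceil$.

1. If $r\le t-\frac32\sqrt t$, then $\Delta_{r,R}\le2$.
2. For each fixed $r\notin\{1,3\}$, we have $\widetilde K_{h_r,D_R}=K_{r,N}$ for all sufficiently large $R$. For $r\in\{1,3\}$, there are arbitrarily large $R$ with $\Delta_{r,R}=2$.
3. For all $r\ge0$ and $R>0$,
$$1+\Delta_{r,R}\asymp1+\min\Big\{N,\frac{(r-N)_+^2}{N}\Big\}.$$

The key to Theorem A is an exact recurrence in the level $r$. Its part 3 uses Stein's method, comparing a discrete and a continuous Stein operator, as is done for Beta laws in [GR]. One step in Theorem B uses the classical method of Turán determinants for recurrences with coefficients of bounded variation; see [MN].

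## 2. Basic identities

For $t>0$ put $x=\sqrt t$ and
$$u_{j,r}(t)=\sqrt{r!/j!}\;x^{j-r}e^{-t/2}L_r^{j-r}(t),\qquad \mu_{j,r}(t)=\int_0^tu_{j,r}(s)^2\,ds .$$
Quantities with a negative index are zero. We have $|\varphi_{j,r}(z)|=|u_{j,r}(\pi|z|^2)|$, so the Toeplitz eigenvalues are $\mu_{j,r}(\pi R^2)$. The classical orthogonality relations for Laguerre and Charlier polynomials read
$$\int_0^\infty u_{j,r}^2\,dt=1,\qquad\sum_{j\ge0}u_{j,r}(t)u_{j,r'}(t)=\delta_{rr'}.\tag{2}$$
In particular $0\le\rho_{r,N}\le1$ and $\int\rho_{r,N}=N$. Therefore
$$E_{r,N}=2\Big(N-\sum_{j<N}\mu_{j,r}(N)\Big)=2\sum_{j\ge N}\mu_{j,r}(N).\tag{3}$$

The explicit formula for Laguerre polynomials gives
$$\mathcal G:=\sum_{j,r}u_{j,r}\frac{\xi^j\zeta^r}{\sqrt{j!\,r!}}=\exp\big(\xi\zeta+x\xi-x\zeta-x^2/2\big).$$
Thus $u_{j,r}=(-1)^{j+r}u_{r,j}$ and $\mu_{j,r}=\mu_{r,j}$. Moreover,
$$\partial_\xi\mathcal G=(x+\zeta)\mathcal G,\qquad\partial_x\mathcal G=(\xi-\partial_\xi)\mathcal G,\qquad(\xi-x)(\partial_\xi-x)\mathcal G=\zeta\partial_\zeta\mathcal G.$$
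Comparing coefficients, and using the symmetry for the last identity, we obtain
$$\sqrt r\,u_{j,r-1}=\sqrt{j+1}\,u_{j+1,r}-xu_{j,r},\tag{4}$$
$$\partial_xu_{j,r}=\sqrt j\,u_{j-1,r}-\sqrt{j+1}\,u_{j+1,r},\tag{5}$$
$$(j+t-r)u_{j,r}=x\big(\sqrt j\,u_{j-1,r}+\sqrt{j+1}\,u_{j+1,r}\big),\tag{6}$$
$$(j-t-r)u_{j,r}=x\big(\sqrt r\,u_{j,r-1}+\sqrt{r+1}\,u_{j,r+1}\big).\tag{7}$$
Since $u_{0,r}\ne0$, (6) shows that $u_{j,r}(t)$ and $u_{j+1,r}(t)$ never vanish together.

**Lemma 1.** For $j\ge1$, $\ \mu_{j-1,r}(t)-\mu_{j,r}(t)=\sqrt{t/j}\;u_{j-1,r}(t)\,u_{j,r}(t)$.

*Proof.* Drop the index $r$. By (5) and (6),
$$x\partial_xu_{j-1}=(j-1+t-r)u_{j-1}-2x\sqrt j\,u_j,\qquad x\partial_xu_j=2x\sqrt j\,u_{j-1}-(j+t-r)u_j.$$
Hence $\partial_t(xu_{j-1}u_j)=\sqrt j\,(u_{j-1}^2-u_j^2)$. Integrate from $0$ to $t$. ∎

## 3. A recurrence in the level: Theorem A, parts 1 and 2

Fix $N$. Set $F_k=E_{k,N}/(2N)\in[0,1]$, $v_k=u_{k,N}(N)$, and
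$$p_k=v_k^2,\qquad g_k=\sqrt{k/N}\,v_{k-1}v_k,\qquad T_k=p_{k-1}+p_k-g_k .$$
Equation (6) becomes
$$\sqrt k\,v_{k-1}+\sqrt{k+1}\,v_{k+1}=kv_k/\sqrt N.\tag{8}$$
In particular $v_1=0$ and $g_k+g_{k+1}=kp_k/N$.

**Lemma 2.** $F_r=T_0+\dots+T_r$, and $T_0=N^Ne^{-N}/N!$.

*Proof.* Let $X$ be Poisson with mean $N$. Then $\mu_{j,0}(N)=\mathbb P(X>j)$, so (3) gives
$$NF_0=\mathbb E(X-N)_+=N\,\mathbb P(X=N)=Np_0=NT_0.$$

Now let $k\ge1$, and evaluate everything at $t=N$. Put
$$\omega_j=\sqrt j\,(u_{k,j}u_{k-1,j-1}-u_{k,j-1}u_{k-1,j}).$$
Applying (7) to $u_{k,j}$ and to $u_{k-1,j}$ gives the Christoffel–Darboux identity $u_{k-1,j}u_{k,j}=\sqrt N(\omega_{j+1}-\omega_j)$. By (3), symmetry and Lemma 1,
$$F_k-F_{k-1}=\frac1N\sum_{j<N}(\mu_{k-1,j}-\mu_{k,j})=\frac{\omega_N}{\sqrt k}.$$
By (4), $\omega_N=\sqrt k\,v_k^2-\sqrt{k+1}\,v_{k-1}v_{k+1}$. Eliminating $v_{k+1}$ with (8) gives $\omega_N=\sqrt k\,T_k$. ∎

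Eliminating $v_{k-1}$ instead gives $kT_k=kp_k+(k+1)p_{k+1}-kg_{k+1}$. That is,
$$k(T_k-T_{k+1})=p_{k+1}\qquad(k\ge0),\tag{9}$$
where the case $k=0$ is $v_1=0$.

**Proof of part 1.** We have $T_0=T_1$, so $(T_k)$ is nonincreasing by (9). Its partial sums lie in $[0,1]$, so $T_k\downarrow0$. If some $T_k$ vanished, (9) would force $v_i=0$ for all $i>k$, which is impossible. So all $T_k$ are positive, and Lemma 2 gives the claim. ∎

By (9) and induction,
$$S_k:=p_0+\dots+p_k=F_k-kT_k.\tag{10}$$
Since $S_k\to1$ by (2), and $S_k\le F_k\le1$, we get $\sum_kT_k=1$.

Pairing consecutive terms and using $g_0=0$, we also have
$$G_k:=\sum_{i\le k}g_i=\frac1N\sum_{\substack{0\le i<k\\ k-i\text{ odd}}}i\,p_i\ \ge0 .$$
Summing the definition of $T_i$ gives $F_k=S_k+S_{k-1}-G_k$. With (10), this becomes
$$kT_k+(k-1)T_{k-1}=F_{k-1}-G_k,\tag{11}$$
or equivalently
$$kF_k=2F_{k-1}+(k-1)F_{k-2}-G_k.\tag{12}$$

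**Proof of part 2.** We have $F_1=2F_0$. For $k\ge2$, (10) gives $S_{k-1}\le F_{k-2}$, and hence
$$0\le G_k\le\frac{k-1}{N}F_{k-2}.$$
Substituting the definition of $\gamma_k$, separately for even and odd $k$, shows that
$$\gamma_0=1,\qquad\gamma_1=2,\qquad k\gamma_k=2\gamma_{k-1}+(k-1)\gamma_{k-2}.$$
Induction in (12) therefore yields
$$(1-1/N)^{\lfloor r/2\rfloor}\gamma_rF_0\le F_r\le\gamma_rF_0 .$$
By Stirling's formula, $e^{-1/(12N)}\sqrt{2N/\pi}<E_{0,N}<\sqrt{2N/\pi}$. Finally,
$$e^{-1/(12N)}(1-1/N)^{\lfloor r/2\rfloor}\ge1-\frac{r+1}{2N}.\qquad∎$$

## 4. The uniform formula: Theorem A, part 3

Put
$$\Phi(y)=\frac2\pi\int_0^{\min(y,1)}\sqrt{\frac{1-v}{v}}\,dv,\qquad\sigma=r+\tfrac12,\qquad\delta=4N-\sigma,\qquad\lambda=\Phi\Big(\frac{\sigma}{4N}\Big).$$
The derivative of $\|1_{D+w}-1_D\|_1$ with respect to $|w|$ is twice the length of the common chord, namely $2(4N/\pi-|w|^2)_+^{1/2}$. Integrating gives $\|1_{D+w}-1_D\|_1=2N\lambda$. So we must prove
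$$|F_r-\lambda|\lesssim N^{-1}+N^{-1/2}\sigma^{-3/2}.\tag{13}$$
This is trivial for bounded $N$. It holds for $r\le1$ because $F_r,\lambda\lesssim\sqrt{\sigma/N}$. We therefore assume that $N$ is large and $r\ge2$. In Steps 2 and 3 we also assume $\delta\ge3$.

**Step 1: a Stein identity.** Subtract (11) at $k-1$ from (11) at $k+1$, and use $G_{k+1}-G_{k-1}=kp_k/N$ and (9). For all $k\ge0$ this gives
$$(k-2)T_{k-2}+kT_{k-1}-(k-1)T_k-(k+1)T_{k+1}=\frac{k(k-1)}N(T_{k-1}-T_k).$$
The $T_k$ decay faster than any power of $k$, since $p_k$ is a Poisson weight times a polynomial in $k$. Multiply by $\psi(k-\frac12)$, where $\psi$ is bounded on $[-\frac32,\infty)$, and sum over $k$. We obtain
$$\sum_{k\ge0}T_k\,\mathcal D\psi(k)=0,\tag{14}$$
where
$$\mathcal D\psi(k)=k\big[\psi(k+\tfrac32)-\psi(k-\tfrac32)\big]+\Big(1-\frac kN\Big)\big[(k+1)\psi(k+\tfrac12)-(k-1)\psi(k-\tfrac12)\big].$$
Define $\mathcal L\psi(s)=s(4-s/N)\psi'(s)+2(1-s/N)\psi(s)$. If $\psi$ is $C^3$ on $I_k=[k-\frac32,k+\frac32]$, Taylor's formula gives
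$$|(\mathcal L-\mathcal D)\psi(k)|\lesssim(1+k/N)\sup_{I_k}\big(k|\psi'''|+|\psi''|\big).\tag{15}$$

**Step 2: the test function.** Define the analytic functions
$$A(y)=\frac1{4(1-y)^{3/2}}\int_0^1\sqrt{\frac{1-\tau y}{\tau}}\,d\tau\quad(y<1),$$
$$B(y)=\frac1{4\sqrt y}\int_0^1\sqrt{\frac{\tau}{1-\tau+\tau y}}\,d\tau\quad(y>0).$$
Let $h(y)=4y^{1/2}(1-y)^{3/2}$. On $(0,1)$ we have $hA=\frac\pi2\Phi$ and $hB=\frac\pi2(1-\Phi)$. Also, if $\psi(s)=f(s/4N)$, then $(hf)'(y)=\frac\pi2\Phi'(y)\,\mathcal L\psi(4Ny)$ there. Consequently
$$\psi_-(s)=(1-\lambda)A(s/4N),\qquad\psi_+(s)=\lambda B(s/4N)$$
satisfy
$$\mathcal L\psi_-=1-\lambda,\qquad\mathcal L\psi_+=-\lambda,\qquad\psi_-(\sigma)=\psi_+(\sigma).$$
By analyticity, the two differential equations hold for all $s<4N$ and all $s>0$, respectively.

Differentiate under the integrals, using $\frac{\tau}{1-\tau y}\le\frac1{1-y}$ and $\frac{\tau}{1-\tau+\tau y}\le\frac1y$. For $0\le i\le3$ we get
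$$|A^{(i)}(y)|\lesssim(1-y)^{-3/2-i}\quad(-1\le y<1),\qquad|B^{(i)}(y)|\lesssim y^{-i}\min(y^{-1/2},y^{-1})\quad(y>0).$$
Moreover $1-\lambda\lesssim(\delta/N)^{3/2}$ and $\lambda\lesssim\sqrt{\sigma/N}$. Therefore
$$\begin{aligned}|\psi_-^{(i)}(s)|&\lesssim\delta^{3/2}(4N-s)^{-3/2-i}&&(-\tfrac32\le s\le\sigma+1),\\|\psi_+^{(i)}(s)|&\lesssim s^{-i}(1+s/N)^{-1}&&(s\ge\sigma-1).\end{aligned}\tag{16}$$

**Step 3: the main estimate.** Let $\psi=\psi_-$ to the left of $\sigma$ and $\psi=\psi_+$ to the right. Put $\chi=\psi_+-\psi_-$. Only $I_r$ and $I_{r+1}$ contain $\sigma$ in their interior. Since $F_r-\lambda=\sum_kT_k(1_{k\le r}-\lambda)$, identity (14) gives
$$F_r-\lambda=\sum_{k\le r}T_k(\mathcal L-\mathcal D)\psi_-(k)+\sum_{k>r}T_k(\mathcal L-\mathcal D)\psi_+(k)-J,$$
where
$$J=rT_r\,\chi(\sigma+1)+(r+1)T_{r+1}\,\chi(\sigma-1).$$
By (15) and (16), the $k$-th term of the first sum is $O(T_kN\delta^{3/2}(4N-k)^{-9/2})$. The second sum is $O(\sum_{k>r}T_kk^{-2})=O(T_r/\sigma)$.

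From $\chi(\sigma)=0$ and $\mathcal L\chi=-1$ we get $\chi'(\sigma)=-N/(\sigma\delta)$. On $[\sigma-1,\sigma+1]$, (16) gives $|\chi''|\lesssim\sigma^{-2}+\delta^{-2}\lesssim N^2/(\sigma\delta)^2$. Thus
$$|J|\lesssim\frac{N}{\sigma\delta}\,|rT_r-(r+1)T_{r+1}|+\frac{N^2T_r}{\sigma\delta^2}.$$
By (9), $rT_r-(r+1)T_{r+1}=p_{r+1}-T_{r+1}$. Completing the square in the definition of $T_k$ gives $T_k\ge(1-\frac k{4N})p_k$, so $p_{r+1}\lesssim NT_r/\delta$. Altogether,
$$|F_r-\lambda|\lesssim N\delta^{3/2}\sum_{k\le r}\frac{T_k}{(4N-k)^{9/2}}+\frac{N^2T_r}{\sigma\delta^2}.\tag{17}$$

**Step 4: the range $r<3N$.** Here $\delta\asymp N$. Monotonicity gives $T_r\le F_r/(r+1)$. So (17) and part 2 imply
$$|F_r-\lambda|\lesssim F_r/\sigma^2\lesssim N^{-1/2}\sigma^{-3/2}.$$

**Step 5: the range $r\ge3N$.** Let $\delta_0=\kappa N^{1/3}$, where $\kappa\ge3$ is an absolute constant to be chosen. Take $N$ so large that $\delta_0\le N/2$. Define
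$$\Lambda=\max\big\{T_kN^{3/2}(4N-k)^{-1/2}:\ 2N\le k\le4N-\delta_0\big\}.$$
Until $\kappa$ is fixed, implicit constants do not depend on it.

The terms with $k<2N$ contribute $O(N^{-2})$ to (17). Bounding the others by means of $\Lambda$, we get
$$|F_r-\lambda|\lesssim(1+\Lambda)N^{-1/2}\delta^{-3/2}\qquad(r\ge3N,\ \delta\ge\delta_0).\tag{18}$$

Let $k$ attain the maximum defining $\Lambda$, and put $d=4N-k\ge\delta_0$. If $d>N/2$, then $T_k\le1/(k+1)$ gives $\Lambda\le1$. Otherwise apply (18) at the level $k-d\ge3N$, where $\delta=2d-\frac12$:
$$dT_k\le1-F_{k-d}\lesssim(d/N)^{3/2}\big(1+(1+\Lambda)N/d^3\big).$$
In both cases $\Lambda\lesssim1+(1+\Lambda)\kappa^{-3}$. Fixing $\kappa$ large gives $\Lambda\lesssim1$.

Now (18) yields $|F_r-\lambda|\lesssim1/N$ when $\delta\ge\delta_0$. At the largest such $r$, both $\lambda$ and $F_r$ are $1-O(1/N)$. Both are nondecreasing in $r$ and at most $1$, so the bound persists for all larger $r$. This proves (13). ∎

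*Remark.* The exponent $3/2$ is optimal. For fixed $r$ we have $2\sqrt N\lambda\to\frac4\pi\sqrt\sigma$ and $E_{r,N}/\sqrt N\to C_r$. Along even $r$, Stirling's series gives $\frac4\pi\sqrt\sigma-C_r\sim\frac1{4\pi}\sigma^{-3/2}$.

## 5. Proof of Theorem B

Write $u_i=u_{i,r}(t)$ and $\mu_i=\mu_{i,r}(t)$, and put
$$\beta=t-r,\qquad b_i=i+\beta,\qquad c_i=\sqrt{it}\,u_{i-1}u_i .$$
By Lemma 1 and (6), for $i\ge1$,
$$\mu_{i-1}-\mu_i=c_i/i,\qquad c_i+c_{i+1}=b_iu_i^2.\tag{19}$$
Hence
$$(i+1)\mu_{i+1}=i\mu_{i-1}+\mu_i-b_iu_i^2.\tag{20}$$

Let $P$ and $Q$ be the rank-$N$ projections with kernels $\widetilde K_{h_r,D_R}$ and $K_{r,N}$, and write $\Delta=\Delta_{r,R}$. Call an index $j<N$ *good* if $\mu_j>\mu_k$ for every $k\ge N$. We use two observations.

**(U)** If all but $m$ of the indices $j<N$ are good, then $\Delta\le2m$. Indeed, for good $j$ at most $N$ eigenvalues are $\ge\mu_j$, so $\varphi_{j,r}$ lies in the ranges of both $P$ and $Q$. Thus $P-Q$ is a difference of two projections of rank $m$.

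**(L)** Suppose there are $m$ indices $j<N$ and $m$ indices $k\ge N$ such that each of these $\mu_j$ is smaller than each of these $\mu_k$. Then $\Delta\ge2m$. Indeed, either all these $\mu_k$ exceed the $N$-th largest eigenvalue, or all these $\mu_j$ are below it. So $P-Q$ has the eigenvalue $1$, or the eigenvalue $-1$, with multiplicity at least $m$. Its trace is zero, which gives the bound.

The sequence $(\mu_j)$ need not be monotone. The following lemma is a substitute.

**Lemma 3.** Let $n\ge1$ and $b_n\ge\frac32\sqrt t$. Then $\mu_{n-1}>\mu_{n+3}$. If also $4b_n^2\ge t(n+4)$, then $\mu_{n-1}>\mu_k$ for every $k\ge n+2$.

*Proof.* Put $\alpha=\frac1{n(n+1)}$ and $\alpha'=\frac1{(n+2)(n+3)}$. By (19),
$$\mu_{n-1}-\mu_{n+3}=\Big[\frac{b_n}{n}u_n^2+\alpha'b_{n+1}u_{n+1}^2-(\alpha+\alpha')c_{n+1}\Big]+\frac{b_{n+2}}{n+3}u_{n+2}^2 .$$
The bracket is a quadratic form in $(u_n,u_{n+1})\ne(0,0)$. It is positive definite if
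$$4b_nb_{n+1}>t\,\frac{(\alpha+\alpha')^2}{\alpha\alpha'}.$$
Since $1<\alpha/\alpha'\le6$, the right side is at most $49t/6$. The left side exceeds $9t$. This proves the first claim.

Similarly,
$$\mu_{n-1}-\mu_{n+2}=\frac{b_n}nu_n^2+\frac{b_{n+1}}{n+2}u_{n+1}^2-\frac{n^2+2n+2}{n(n+1)(n+2)}\,c_{n+1}.$$
This form is positive definite if
$$4b_nb_{n+1}>t\,\frac{(n^2+2n+2)^2}{n(n+1)(n+2)}.$$
The last fraction is less than $n+4$, because
$$n(n+1)(n+2)(n+4)-(n^2+2n+2)^2=3n^3+6n^2-4>0.$$
Under the second hypothesis we therefore have $\mu_{n-1}>\max(\mu_{n+2},\mu_{n+3})$. By (20), this maximum bounds every later $\mu_k$. ∎

### Proof of part 1

Here $\beta\ge\frac32\sqrt t$, which forces $N\ge3$. Let $j\le N-3$. Increase $j$ in steps of four until it reaches some $j'\in[N-6,N-3]$. Lemma 3 gives $\mu_j\ge\mu_{j'}$.

The second hypothesis of the lemma holds for $n=j'+1\ge t-5$. Indeed, if $n\le5$, then $4b_n^2\ge9t\ge t(n+4)$. If $n\ge5$, then $t(n+4)\le(n+5)(n+4)\le4n^2\le4b_n^2$. Thus **every $j\le N-3$ is good**.

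Suppose $u_{N-1}\ne0$. Then (20) and induction give $\mu_k<\max(\mu_{N-2},\mu_{N-1})$ for all $k\ge N$. So one of $N-2$ and $N-1$ is good, and (U) gives $\Delta\le2$.

Suppose $u_{N-1}=0$. Then $\mu_{N-2}=\mu_{N-1}=\mu_N$ and $u_N\ne0$. By (20), $\mu_k<\mu_N$ for all $k>N$, while $\mu_j\ge\mu_N$ for all $j\le N$. The ranges of $P$ and $Q$ are therefore hyperplanes in the span of $\varphi_{0,r},\dots,\varphi_{N,r}$. Again $\Delta\le2$. ∎

### Proof of part 2

Fix $r$, and let $t$ be large enough for part 1 to apply.

- If $u_{N-2},u_{N-1},u_N$ have the same strict sign, then $\mu_{N-2}>\mu_{N-1}>\mu_N$. By (20), $N-2$ and $N-1$ are also good, so $\Delta=0$.
- If $u_{N-1}u_N<0$, then $\mu_{N-1}<\mu_N$. So $\Delta=2$, by (L) and part 1.

The sign of $u_j$ is that of $q_r=r!\,L_r^{j-r}(t)$. With $s=j-t$, (7) reads
$$q_0=1,\qquad q_1=s,\qquad q_{l+1}=(s-l)q_l-lt\,q_{l-1}.$$
Induction gives, uniformly for $|s|\le2$,
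$$q_{2m}=(-t)^m\big[(2m-1)!!+O_m(1/t)\big],$$
$$q_{2m+1}=(-t)^m\big[(2m+1)!!\,(s-\tfrac{2m}3)+O_m(1/t)\big].$$
For $j\in\{N-2,N-1,N\}$ we have $-2\le s<1$. Hence the three signs agree for large $t$ if $r$ is even, or if $r$ is odd and $r\ge5$. If $r\in\{1,3\}$ and $t=N-\frac34$ is large, then $u_{N-1}u_N<0$. ∎

### Proof of part 3: upper bound

Put $M=\min\{N,(r-N)_+^2/N\}$. By part 1 and the trivial bound $\Delta\le2N$, we may assume that $t$ is large and $-t/20\le\beta\le\frac32\sqrt t$. Then $1+\beta^2/t\lesssim1+M$.

For $n\ge t/10$ we have $b_n\ge t/20\ge\frac32\sqrt t$. For $N-5\le n\le N-2$ we also have $4b_n^2\ge t(n+4)$. As in part 1, every $j$ with $t/10\le j\le N-3$ is good. In particular $k=\lfloor t/4\rfloor$ is good. By (U), it suffices to show that, for a large absolute constant $\kappa\ge4$,
$$\mu_j>\mu_k\qquad\text{whenever}\quad\kappa(1+\beta^2/t)\le j<t/10.\tag{21}$$

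Let $\eta_i=\sqrt2\,\Gamma(\frac i2+1)/\Gamma(\frac{i+1}2)$. This sequence increases, by log-convexity of $\Gamma$, and $\eta_{i-1}\eta_i=i$. Hence $\sqrt i\le\eta_i\le\sqrt{i+1}$. For $y_i=\sqrt{\eta_i}\,u_i$, equation (6) becomes
$$y_{i-1}+y_{i+1}=V_iy_i,\qquad V_i=\frac{\eta_{i-1}}{\sqrt t}+\frac{\beta}{\sqrt t\,\eta_i}.$$
On $j\le i\le k$, each summand of $V_i$ is monotone, has constant sign, and has modulus at most $\frac12$. So $|V_i|\le1$ there, and the total variation of $V$ on this range is at most $1$.

The Turán determinant $W_i=y_i^2-y_{i-1}y_{i+1}$ satisfies
$$W_i=y_{i-1}^2+y_i^2-V_iy_{i-1}y_i=y_i^2+y_{i+1}^2-V_iy_iy_{i+1}.$$
Thus $W_i\asymp y_{i-1}^2+y_i^2>0$, and
$$|W_{i+1}-W_i|=|V_{i+1}-V_i|\,|y_iy_{i+1}|\le|V_{i+1}-V_i|\min(W_i,W_{i+1}).$$
It follows that $W_i\asymp W:=W_j$ for $j\le i\le k$. On this range, therefore,
$$u_{i-1}^2+u_i^2\asymp W/\sqrt i,\qquad|c_i|\lesssim W\sqrt t .$$
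By (19),
$$\begin{aligned}\mu_j-\mu_k=\sum_{i=j+1}^k\frac{c_i}i&=\sum_{i=j+1}^{k-1}\frac{c_i+c_{i+1}}{2i}+O\Big(\frac{W\sqrt t}j\Big)\\&=\frac12\sum_{i=j+1}^{k-1}u_i^2+O\Big(\frac{W|\beta|}{\sqrt j}+\frac{W\sqrt t}{j}\Big).\end{aligned}$$
The last sum is $\gtrsim W\sqrt t$, while the error is $O(\kappa^{-1/2}W\sqrt t)$. This proves (21) for large $\kappa$. ∎

### Proof of part 3: lower bound

We may assume that $M$ is large. Then $N$ is large and $r>N$. By (2), (3) and (1), there is an absolute $\varepsilon>0$ with
$$\sum_{k\ge N}\mu_k=t-\sum_{j<N}\mu_j\ge\tfrac12E_{r,N}-1\ge3\varepsilon N .$$
By (7) and (2), $\sum_k(k-r)^2u_{k,r}(s)^2=s^2+(2r+1)s$. Integrating over $[0,t]$ gives
$$\sum_k(k-r)^2\mu_k\le2rN^2.$$

Choose an absolute $a\ge1$ with $2/a^2\le\varepsilon$, and put $\theta=\frac{\varepsilon}{3a}\sqrt{N/r}$. The indices with $|k-r|>a\sqrt{rN}$ contribute at most $\varepsilon N$ to $\sum\mu_k$. There are at most $3a\sqrt{rN}$ other indices, and those among them with $\mu_k<\theta$ also contribute at most $\varepsilon N$. Since $\mu_k\le1$, at least $\varepsilon N$ indices $k\ge N$ satisfy $\mu_k\ge\theta$.

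Now let $j<N$. The probability density $u_{j,r}^2$ is the square of the orthonormal Laguerre function of degree $j$ and parameter $r-j$. By the Laguerre three-term recurrence, its mean is $j+r+1$ and its variance is $jr+(j+1)(r+1)$. Chebyshev's inequality gives
$$\mu_j\le\frac{3(j+1)r}{(r-N)^2}.$$
So $\mu_j<\theta$ whenever $j<N$ and $j+1<\frac{\varepsilon}{9a}(r-N)^2N^{1/2}r^{-3/2}$.

Treating $r\le2N$ and $r>2N$ separately shows that $(r-N)^2N^{1/2}r^{-3/2}\gtrsim M$. Hence $\gtrsim M$ indices $j<N$ have $\mu_j<\theta$, and (L) gives $\Delta\gtrsim M$. ∎
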